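\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}{\noindent{\bf proof:}\par}{\ $\square$\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\Res}{\mathop{\rm Res}}

\begin{document}

\begin{center}
{\large\bf Canonical invariance of the loop equations of quantum curves}
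\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf Abstract}:
In this article we prove that the loop equations of a quantum curve $E(x,y)$, $[y,x]=\hbar$, are invariant under every automorphism of the Weyl algebra. The curve may have any order and any singularities, and the result is exact in $\hbar$ and in $\beta$. The map between solutions is explicit, commutes with loop insertion, and preserves the partition function. The condition which singles out the matrix integrals is invariant too. Hence the free energies $F_g$ of $\beta$-ensembles have the canonical invariance asked for by Chekhov, Eynard and Marchal. The Fourier transform and Katz's middle convolution become isomorphisms between spaces of conformal blocks of $\cW$-algebras of different ranks. The proof regards the correlators as elements of spherical Cherednik algebras.

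\tableofcontents

\section{Introduction}

\subsubsection*{Symplectic invariance}

The topological recursion \cite{EO1} treats the two coordinates of a plane curve very differently. Its free energies $F_g$ are nevertheless expected to depend only on the form $dx\wedge dy$. The difficult case is the exchange of $x$ and $y$. It was first studied through the two-matrix model \cite{EO2}, and its effect on the correlators was determined in \cite{ABDKS}.

\subsubsection*{The question for quantum curves}

Chekhov, Eynard and Marchal \cite{CEM,CEM2} solved the loop equations of the $\beta$-ensemble in a regime where the spectral curve is a Schr\"odinger operator. At the end of \cite{CEM} they asked whether their $F_g$ are preserved by the changes of variables which preserve $[y,x]=\hbar$.

There are two obstacles. A change of variables alters the order $r$ of the operator, so the two systems of loop equations are Ward identities of different algebras $\cW_r$. Moreover, at fixed $\hbar$ there is no Riemann surface on which to compare them. Loop equations of higher order were studied in \cite{BEMP,BE}, but we know of no invariance theorem for them.

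Our main result, theorem \ref{thmain}, is the following.

\begin{quote}\it
Let $E\neq0$ be any element of the Weyl algebra and $\phi$ any automorphism. There is an explicit linear bijection between the solutions of the loop equations of $E$ and those of $\phi(E)$. It preserves the partition function, and the equations which govern the dependence on the times.
\end{quote}

The bijection is simple to describe. We show that the $n$-point correlator is a polynomial in $x_1,\dots,x_n$ and in the Dunkl operators $D_1,\dots,D_n$. One then applies $\phi$ to each pair $(x_i,D_i)$.

\subsubsection*{Link with $\beta$ matrix models}

Loop equations have many solutions, and the theorem matches all of them. To conclude for a particular $F_g$, the condition which selects the solution must also be invariant. In section \ref{secMM} we characterize the $\beta$-ensemble integrals, with arbitrary filling fractions, by such a condition. Their free energies can therefore be computed in any canonical coordinates. For curves unrelated to a matrix model we prove the invariance of the equations, but we do not construct $\mathcal A$-cycles.

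\subsubsection*{Earlier work}

The Fourier transform of a single differential equation is classical \cite{Mal,Sab}. Its role in the dualities between Argyres--Douglas theories is described, for classical irregular data, in \cite{Dou}. Quantum versions are known for Knizhnik--Zamolodchikov systems \cite{TV,Rem} and for the quantum Painlev\'e equations \cite{NY}. For $\beta=1$, the $p$--$q$ duality of two-dimensional gravity \cite{FKN} is a statement of the same kind.

That products of Miura operators lead to the Calogero system was observed by Gaiotto and Rap\v c\'ak \cite{GR}, and our theorem \ref{thdict} builds on their observation. The view of Cherednik algebras as quantized symmetric powers of a surface comes from \cite{EG,Rains}. Our main tool is a wave operator, obtained from the Baker--Akhiezer function of Chalykh and Veselov \cite{CV,CFV} by separating one particle. A related recursion on the number of particles is in \cite{FV}.

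\section{Quantum curves and loop equations}\label{secdef}

\subsection{Generalities and notation}

We assume $\hbar\ne0$ and absorb it in $y$. The Weyl algebra $A$ is then generated by $x$ and $y=\partial_x$. A quantum curve is a nonzero element
\[
E=p(x)\,y^r+(\hbox{lower order in }y)\ \in A .
\]
By Dixmier's theorem \cite{Dix}, the automorphisms of $A$ are generated by the Fourier transform and the polynomial twists:
\[
\cF:(x,y)\mapsto(-y,x),\qquad\qquad (x,y)\mapsto(x,y-f(x)).
\]
We fix $k\in\C$ and put $\kappa=k(k-1)$. For the $\beta$-ensemble, $k=\beta/(\beta-1)$. Then $\hbar^2\kappa$ is the parameter $(t_0/N)^2$ of \cite{CEM}, and the topological expansion is $\ln Z\sim\sum_g\kappa^{g-1}F_g$. No such expansion is used in the proofs.

\subsection{Branches}

\begin{definition}
A branch $\fb=(c,\rho,q)$ consists of a point $c\in\mathbb P^1$, an integer $\rho\ge1$, and a polar part $q\in z^{-1}\C[z^{-1}]$, where $z^\rho=x-c$, or $z^\rho=1/x$ if $c=\infty$. We require the $\rho$ conjugates $q(\zeta z)$, $\zeta^\rho=1$, to be distinct. They define the same branch. The branch is regular if $q=0$.
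\end{definition}

For $m\in\C$ let $e_m=z^me^{q}$. On a regular branch over a finite point we use instead $e_m=z^m/\Gamma(m+1)$. By this we mean that, for all $m\in\C$,
\[
y\,e_m=e_{m-1},\qquad (x-c)\,e_m=(m+1)\,e_{m+1}.
\]
Let $M^m$ be the space of formal series $\sum_{i\ge0}a_ie_{m+i}$, and let $M_\nu$ be the union of the $M^m$ for $m\in\nu+\Z$. This is an $A$-module. We have
\[
E\,e_m=\chi(m)\,e_{m+v}+\dots
\]
for an integer $v$ and a nonzero polynomial $\chi$. The roots of $\chi$ are the {\bf exponents} of $E$ on $\fb$. Only finitely many branches carry exponents, and we call them the branches of $E$.

Let $X$ be an operator in $x$ whose coefficients take values in some vector space, and let $\cE$ be a vector of that space.

\begin{definition}
The pair $(X,\cE)$ has the type of $E$ on $\fb$ if, for all $m\in\C$ and $m'\in m+\Z$:
\begin{itemize}
\item[{\rm(T1)}] $X-E\,\cE$ maps $M^m$ into $M^{m+v+1}$;
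\item[{\rm(T2)}] if $E$ maps $M^m$ into $M^{m'}$, so does $X$.
\end{itemize}
\end{definition}

Condition (T2) follows from (T1) unless two exponents differ by $1$.

\subsection{Correlators}

Let $j_1(x),\dots,j_r(x)$ be formal power series at a base point. The Fock space is the ring of polynomials in their Taylor coefficients. The free fields are
\begin{equation}\label{eqJ}
J_a(x)=j_a(x)+\kappa\,\nabla_a(x),
\end{equation}
where $\nabla_a(x)$ is the derivative with respect to $j_a$ in the direction of the function $x'\mapsto(x-x')^{-2}$. The coefficients of the Miura operator
\[
\cM(x)=(y-J_1(x))\cdots(y-J_r(x))
\]
generate the algebra $\cW_r$ of \cite{FL}. Write $y_i=\partial_{x_i}$. Wick's theorem gives
\begin{equation}\label{eqWick}
\mathbf M_n:=\cM(x_1)\cdots\cM(x_n)\,1=\cQ_n[j_1]\cdots\cQ_n[j_r],
\end{equation}
where, summing over the partial matchings $\pi$ of $\{1,\dots,n\}$,
\[
\cQ_n[j]=\sum_\pi\ \prod_{\{i,i'\}\in\pi}\frac{\kappa}{(x_i-x_{i'})^2}\ \prod_{i\ {\rm unmatched}}\big(y_i-j(x_i)\big).
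\]
As a vector space, $\cW_r$ is spanned by the coefficients of all the $\mathbf M_n$.

\subsection{Loop equations}

\begin{definition}\label{defloop}
Choose a base point where $p\ne0$. A solution of the loop equations of $E$, or conformal block, is a linear form $\langle\cdot\rangle$ on $\cW_r$ such that the differential operators
\[
\cE_n=p(x_1)\cdots p(x_n)\,\langle\cM(x_1)\cdots\cM(x_n)\rangle
\]
have the following two properties.
\begin{itemize}
\item[{\rm(P)}] Their coefficients are polynomials in the $x_i$ and the $(x_i-x_{i'})^{-1}$.
\item[{\rm(T)}] For all $n\ge0$, the pair $(\cE_{n+1},\cE_n)$ has the type of $E$ on every branch.
\end{itemize}
Here $\cE_{n+1}$ is viewed as an operator in $x=x_0$, expanded at $c$, whose coefficients are operators in $x_1,\dots,x_n$. The partition function is $Z=\cE_0$.
\end{definition}

Consider the Schr\"odinger case $E=y^2-V'^2/4+O(x^{d-1})$, with $\deg V=d+1\ge2$. Then (T) is equivalent to
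\begin{equation}\label{eqschr}
\cE_{n+1}-E\,\cE_n=u_1(x)\,y+u_0(x),\qquad u_1=O(x^{-2}),\quad u_0=O(x^{d-2})
\end{equation}
as $x\to\infty$. Indeed, (T1) on finite branches only bounds the order in $y$. On the two branches $q=\pm V/2$ the operator $E$ has size $x^{d-1}$, and (T1) gives the two estimates. Conversely, on any branch over $\infty$ the size of $E$ is at least that of $x^{d-1}$ and of $x^{-1}dq/dx$, so the estimates imply (T1). Finally $\deg\chi\le1$ everywhere, so (T2) adds nothing. These are the Virasoro constraints of \cite{CEM}, together with a decoupled free field $J_1+J_2$.

\begin{remark}\rm
In general, (T1) fixes the coefficients of $E$ which are called times and Casimirs in \cite{CEM}, and leaves the accessory parameters free. At a Fuchsian point it is the highest weight condition, and (T2) gives the null vectors of semi-degenerate fields. At an irregular point it is a Whittaker condition.
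\end{remark}

\subsection{Deformations}\label{secdeform}

A holomorphic family $E_t$, $t\in T$, is called {\bf admissible} if its branches vary holomorphically, its exponents are simple and independent of $t$, and each exponent $m$ belongs to a formal solution $\psi_m=e_m+\dots$ of $E\psi=0$. We freely remove from $T$ a proper analytic subset, so that all degrees and pole orders are constant. A dot denotes the derivative along a vector field on $T$, at fixed $x$.

The matrix of $E$ on $M_\nu$ is triangular. Its kernel has the basis $\psi_m$, where $m$ runs over the exponents in $\nu+\Z$. Its cokernel has the same dimension, and is spanned by the $e_{m+v}$. Let $\partial_\nu E$ be the derivative of this matrix with respect to $\nu$. The vectors $(\partial_\nu E)\psi_m=\chi'(m)e_{m+v}+\dots$ form a basis of the cokernel. The dual basis $\psi_m^*$ satisfies
\begin{equation}\label{eqdual}
\psi_m^*(M^{m+v+1})=0,\qquad \psi_m^*(e_{m+v})=1/\chi'(m).
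\end{equation}
If $(X,\cE)$ has the type of $E$, we define the {\bf loop insertion}
\[
\tau_\fb(X)=\sum_{\chi(m)=0}\psi_m^*\big(X\dot\psi_m\big).
\]
By (T1) and (\ref{eqdual}), $\psi_m^*(X\psi_{m'})=0$ for $m'\ge m$. So $\tau_\fb$ is unchanged by a $t$-dependent triangular change of the basis $\psi_m$.

\begin{definition}
Fix a 1-form $\sigma$ on $T$. The deformation equations for a holomorphic family of solutions are
\begin{equation}\label{eqdeform}
\kappa\,\dot\cE_n=\sum_\fb\tau_\fb(\cE_{n+1})+\Big(\sigma+\kappa\sum_{i=1}^n\frac{\dot p(x_i)}{p(x_i)}\Big)\cE_n .
\end{equation}
\end{definition}

The term in $\dot p$ only accounts for the factors $p(x_i)$ in $\cE_n$. Adding $df$ to $\sigma$ multiplies the solutions by $e^{f/\kappa}$, which is the usual ambiguity of $F_0$. We check in appendix \ref{appMM} that, for the matrix model, (\ref{eqdeform}) is the familiar rule expressing the derivative in a time as a residue of the next correlator.

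\section{Correlators and the Calogero system}

\subsection{The Cherednik algebra}

Let $s_{ii'}$ denote the transpositions. The Dunkl operators are
\[
D_i=y_i-k\sum_{i'\ne i}\frac{1}{x_i-x_{i'}}\,s_{ii'} .
\]
Together with the $x_i$ and the symmetric group $S_n$ they generate the rational Cherednik algebra $\cH_n$. Let $\mathbf e$ be the symmetrizer. The spherical algebra $\cS_n=\mathbf e\cH_n\mathbf e$ acts faithfully on symmetric functions, by differential operators. We have $\cS_0=\C$ and $\cS_1=A$. We use four standard facts, from \cite{EG} for the first three and \cite{OP,OS} for the last.

\begin{itemize}
\item[(i)] The principal symbols of $\cS_n$ span $\C[x_1,y_1,\dots,x_n,y_n]^{S_n}$.
\item[(ii)] $\cS_n$ is generated by the power sums $\pi_l=\sum_ix_i^l$ and by
\[
H_n=\sum_iD_i^2=\sum_iy_i^2-\sum_{i<i'}\frac{2\kappa}{(x_i-x_{i'})^2}.
\]
In particular $\sum_iD_i^l=(2^l\,l!)^{-1}\,{\rm ad}_{H_n}^l\pi_l$.
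\item[(iii)] The substitutions $(x_i,D_i)\mapsto(-D_i,x_i)$ and $(x_i,D_i)\mapsto(x_i,D_i-f(x_i))$ are automorphisms of $\cH_n$ and of $\cS_n$. We denote the first one by $\cF$.
\item[(iv)] On symmetric functions, $D_1\cdots D_n=\cQ_n[0]$.
\end{itemize}

Conjugating (iv) by $\prod_i\exp\int^{x_i}j$ gives $\cQ_n[j]=\prod_i(D_i-j(x_i))$.

\subsection{Loop equations in the Cherednik algebra}

\begin{theorem}\label{thdict}
The map $\langle\cdot\rangle\mapsto(\cE_n)_{n\ge0}$ is a bijection from the solutions of the loop equations of $E$ onto the sequences $\cE_n\in\cS_n$ which satisfy {\rm(T)}.
\end{theorem}

\begin{proof}
Put the base point at $0$, and grade $\cS_n$ by $\deg x_i=-\deg y_i=1$. Let $\cS_n^{(r)}$ consist of the elements of order at most $r$ in $y_1$ whose coefficient of $y_1^r$ does not depend on $x_1$. Its homogeneous components are finite dimensional. Expand $\mathbf M_n$ in monomials in the Taylor coefficients of the $j_a$. By (\ref{eqWick}) and (iv), each coefficient is a homogeneous element of $\cS_n^{(r)}$.

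These coefficients span $\cS_n^{(r)}$. Indeed, the symbol of an element of $\cS_n^{(r)}$ lies in the $n$-th symmetric power of $\C y^r\oplus\bigoplus_{l<r}\C[x]y^l$. The coefficient of a monomial of degree $l$ in $\mathbf M_n$ has order at most $nr-l$. Its symbol of that order is the coefficient of the same monomial in the commutative product $\prod_{i,a}(y_i-j_a(x_i))$. These symbols span the symmetric power, because the Taylor coefficients of the elementary symmetric functions of $j_1,\dots,j_r$ are algebraically independent. The claim follows by induction on the order.

Hence $\mathbf M_n$ embeds the graded dual of $\cS_n^{(r)}$ into $\cW_r$. Since $\mathbf M_n$ is the coefficient of $y_0^r$ in $\mathbf M_{n+1}$, the images increase, and they exhaust $\cW_r$. A linear form on $\cW_r$ is therefore the same thing as a sequence of formal sums of homogeneous elements of $\cS_n^{(r)}$, each of which is the coefficient of $y_0^r$ in the next.

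For a solution, $\cE_n$ is thus a formal sum of homogeneous elements of $\cS_n$, and the sum is finite by (P). Conversely, let $\cE_n\in\cS_n$ satisfy (T). On the regular branch over a generic finite point, (T1) says that $\cE_{n+1}-E\,\cE_n$ has order less than $r$ in $y$. So the operators $\prod_ip(x_i)^{-1}\,\cE_n$ form a sequence of the above kind.
\end{proof}

The integer $r$, the base point and the algebra $\cW_r$ have now disappeared from the problem.

\subsection{The wave operator}

Condition (T) still depends on the coordinates, because it separates one point according to its position $x$. We now compare this with separating it according to its momentum $y$.

Let $\cR$ be the ring of differential operators in $x_1,\dots,x_n$ whose coefficients are polynomials in $x=x_0,x_1,\dots,x_n$ and in the inverses of their differences. Then $\cS_{n+1}$ is contained in the ring $\cR((y^{-1}))$ of pseudo-differential operators in $x$. Expansion at $x=\infty$ is a homomorphism
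\[
\cS_{n+1}\to\cS_n((x^{-1}))[y],\qquad P\mapsto[P]_\infty,
\]
as one sees on the generators (ii). Its Fourier conjugate is
\[
P^\flat=(\cF\otimes\cF)^{-1}\,[\cF P]_\infty\ \in\ \cS_n[x]((y^{-1})),
\]
where one factor $\cF$ acts on $\cS_n$ and the other on $(x,y)$. The degree of $P^\flat$ in $x$ is bounded.

\begin{theorem}\label{thwave}
There is an operator $\cJ=1+\sum_{l\ge1}K_l\,y^{-l}$, with $K_l\in\cR$ vanishing at $x=\infty$, such that
\[
P^\flat=\cJ^{-1}P\,\cJ\qquad\hbox{for all }P\in\cS_{n+1}.
\]
Its first coefficient is $K_1=-\kappa\sum_{i=1}^n(x-x_i)^{-1}$.
\end{theorem}

The proof is given in appendix \ref{appwave}.

\section{Canonical invariance}

\subsection{Fourier transform of the branches}

We say that $y$ has a pole of order $s>0$ on $\fb$ if $ye_m=\gamma\,e_{m-s}+\dots$ with a constant $\gamma\ne0$. There are three classes of branches:
\begin{itemize}
\item[I.] $c=\infty$, and $y$ has a pole;
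\item[II.] $c$ is finite, in which case $y$ always has a pole;
\item[III.] $c=\infty$, and $y$ has no pole.
\end{itemize}
We need the formal stationary phase formula \cite{Mal,Sab} in the following form. Appendix \ref{appphase} recalls why it respects the filtrations.

\begin{lemma}\label{lemphase}
There is a bijection $\fb\mapsto\tilde\fb$ of the set of branches, preserving class I and exchanging II and III. For each $\fb$ there are a number $\theta\in\frac12\Z$ and isomorphisms $\Phi:M_\nu\to\tilde M_{\nu+\theta}$ such that
\[
\Phi\,P=\cF(P)\,\Phi\quad(P\in A),\qquad\Phi M^m=\tilde M^{m+\theta}.
\]
If $y$ has a pole of order $s$ on $\fb$, then $\tilde\rho=s$. The matrix of $\Phi$ is locally holomorphic in $\nu$ and in the parameters of $\fb$. In a family, $\Phi$ commutes with $\partial_t$ up to an additive scalar.
\end{lemma}

\subsection{The main theorem}

Write an automorphism $\phi$ of $A$ as a product of twists and Fourier transforms. By (iii) it then acts on $\cH_n$ and on $\cS_n$.

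\begin{theorem}\label{thmain}
For every quantum curve $E$ and every $k\in\C$, the map
\[
\boxed{\ (\cE_n)_{n\ge0}\ \longmapsto\ (\phi(\cE_n))_{n\ge0}\ }
\]
is a bijection from the solutions of the loop equations of $E$ onto those of $\phi(E)$. It preserves $Z$.

If $E_t$ is admissible, so is $\phi(E_t)$. The solutions of the deformation equations of $E_t$ are then mapped onto those of $\phi(E_t)$, with the same $\sigma$.
\end{theorem}

\begin{proof}
By theorem \ref{thdict} we only have to transport (T) and (\ref{eqdeform}), and it is enough to treat the generators.

For a twist, let $F'=f$. The automorphism is conjugation by $\prod_ie^{F(x_i)}$. Multiplication by $e^F$ permutes the branches, identifies their filtered modules, and commutes with $\partial_t$. It does not change $p$. So both statements hold. The change of signs $\cF^2$ is also an evident symmetry.

Now let $\phi=\cF$, and put a tilde on the transformed objects. We use $\cF$ to identify the two copies of $\cS_n$. Write $X=\cE_{n+1}$.

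\medskip
{\bf Step 1: the loop equations.}
Let $\fb$ be of class I or II. Then $\tilde\fb$ lies over $\infty$, and $\tilde\cE_{n+1}$ acts on it through $[\cF X]_\infty$. Pulled back by $\Phi$, this is the action of $X^\flat$ on $M_\nu$.

The operator $y^{-1}$ raises the index $m$ by $s$, and the $K_l$ expand as power series in $z$. So $\cJ$ acts on $M_\nu$, with coefficients extended to differential operators in $x_1,\dots,x_n$. It preserves every $M^m$ and induces the identity on $M^m/M^{m+1}$. Conditions (T1) and (T2) are unchanged by conjugation with such an operator. Since $X^\flat=\cJ^{-1}X\cJ$, they hold for $\cE_{n+1}$ on $\fb$ if and only if they hold for $\tilde\cE_{n+1}$ on $\tilde\fb$.

If $\fb$ is of class III, then $\tilde\fb$ is of class II, and we apply the same argument to $\cF^{-1}=\cF\circ\cF^2$. This proves the first statement.

\medskip
{\bf Step 2: loop insertion on one branch.}
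By lemma \ref{lemphase}, $\Phi$ shifts the exponents by a constant and maps formal solutions to formal solutions. Hence $\tilde E_t$ is admissible. Differentiating $\Phi E=\tilde E\Phi$ in $\nu$ shows that $\Phi(\partial_\nu E)\psi_m$ and $(\partial_\nu\tilde E)\Phi\psi_m$ agree in the cokernel, so $\Phi$ also transports the $\psi_m^*$. The scalar in lemma \ref{lemphase} does not contribute, because $\psi_m^*(X^\flat\psi_m)=0$. For $\fb$ of class I or II we get
\[
\tilde\tau_{\tilde\fb}(\tilde\cE_{n+1})=\tau_\fb(\cJ^{-1}X\cJ).
\]

Put $h=\rho+s$ in class I, and $h=s$ in class II. Then
\[
(\cJ-1)\,e_m=\alpha\,e_{m+h}+\dots,\qquad\dot e_m=\lambda\,e_{m-h}+\dots
\]
Only $K_1y^{-1}$ contributes to $\alpha$. In class I we have $\dot e_m=\dot q\,e_m$ and $q\sim\gamma\rho\,z^{-h}/h$. In class II the leading part of $\partial_t$ is $-\dot c\,y$. Therefore
\begin{equation}\label{eqal}
\alpha\lambda=-\kappa n\,\frac{\rho}{h}\,\frac{\dot\gamma}{\gamma}\quad\hbox{(class I)},
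\qquad\quad
\alpha\lambda=\kappa\sum_{i=1}^n\frac{\dot c}{c-x_i}\quad\hbox{(class II)}.
\end{equation}

Let $m$ be an exponent. Then $(\cJ-1)\dot\psi_m\in M^m$, and $XM^m\subset M^{m+v+1}$. By (\ref{eqdual}), the right factor $\cJ$ can be dropped. Next, $X\dot\psi_m=\lambda\,\chi(m-h)\,\cE_n\,e_{m+v-h}+\dots$, so only the leading term of $\cJ^{-1}-1$ contributes. We find
\begin{equation}\label{eqcorr}
\tau_\fb(\cJ^{-1}X\cJ)-\tau_\fb(X)
=-\alpha\lambda\,\cE_n\sum_{\chi(m)=0}\frac{\chi(m-h)}{\chi'(m)}
=h\,(\deg\chi)\,\alpha\lambda\,\cE_n .
\end{equation}
The last equality is the residue theorem for $\chi(u-h)/\chi(u)$.

\medskip
{\bf Step 3: the sum over the branches.}
We recall the Newton polygon rule at $x=\infty$ \cite{Mal}. List the functions $dq/dx$ for the branches of $E$ over $\infty$, each with its $\rho$ conjugates and with multiplicity $\deg\chi$. Compare them with the $r$ roots $y(x)$ of the commutative symbol of $E$. The unbounded ones have the same leading terms, and the bounded ones have the same limits.

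Let $p_0$ and $\tilde p_0$ be the leading coefficients of $p$ and $\tilde p$. Reading the highest power of $x$ in the symbol of $E$, and then in that of $\tilde E$, we obtain
\[
\tilde p_0=\pm\,p_0\prod_{\fb\in{\rm I}}\gamma^{\rho\deg\chi},
\qquad\qquad
p(x)=p_0\prod_{\fb\in{\rm II}}(x-c)^{s\deg\chi}.
\]
Write $\tau_{\rm I},\tau_{\rm II},\tau_{\rm III}$ for the sums of the $\tau_\fb(\cE_{n+1})$ over each class. Write $\tilde\tau_{\rm I},\tilde\tau_{\rm II},\tilde\tau_{\rm III}$ for the sums over the images of these classes. Then (\ref{eqal}) and (\ref{eqcorr}) give
\begin{align}
\tilde\tau_{\rm I}+\kappa n\,\frac{\dot{\tilde p}_0}{\tilde p_0}\,\cE_n&=\tau_{\rm I}+\kappa n\,\frac{\dot p_0}{p_0}\,\cE_n,\label{eqI}\\
\tilde\tau_{\rm II}+\kappa n\,\frac{\dot p_0}{p_0}\,\cE_n&=\tau_{\rm II}+\kappa\sum_{i=1}^n\frac{\dot p(x_i)}{p(x_i)}\,\cE_n.\label{eqII}
\end{align}
By (\ref{eqII}), the right hand side of (\ref{eqdeform}) equals
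\[
\tau_{\rm I}+\tilde\tau_{\rm II}+\tau_{\rm III}+\Big(\sigma+\kappa n\,\frac{\dot p_0}{p_0}\Big)\cE_n ,
\]
and each term now lies in $\cS_n$. Exchanging the roles of the two curves, the right hand side for $\tilde E$ equals
\[
\tilde\tau_{\rm I}+\tilde\tau_{\rm II}+\tau_{\rm III}+\Big(\sigma+\kappa n\,\frac{\dot{\tilde p}_0}{\tilde p_0}\Big)\cE_n .
\]
The two are equal by (\ref{eqI}). The left hand sides agree since $\cF$ does not depend on $t$.
\end{proof}

\begin{remark}\rm
Take $E=y^r-x^s+\dots$, the omitted terms lying below the Newton polygon. The theorem identifies the irregular conformal blocks of $\cW_r$ for $E$ with those of $\cW_s$ for $\cF E$, at the same value of $\beta$. This is the exchange $(A_{r-1},A_{s-1})\leftrightarrow(A_{s-1},A_{r-1})$ of Argyres--Douglas curves, for arbitrary central charge.
\end{remark}

\subsection{Rational twists and middle convolution}

Twists with poles are symmetries as well, provided they create no apparent singularity. We call $E$ {\bf clean} at a finite point $c$ if it has no integer exponent on the regular branch over $c$.

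\begin{theorem}\label{thtwist}
Let $f$ be a rational function and $G=\exp\int f$. Let $E'=u\,GEG^{-1}\in A$, where $u$ is a rational function whose finite zeros and poles are poles of $f$. Assume that $E$ and $E'$ are clean at the finite poles of $f$. Then
\[
\cE'_n=\prod_iu(x_i)G(x_i)\ \cE_n\ \prod_iG(x_i)^{-1}
\]
defines a bijection between the solutions of their loop equations. If $f$ and $u$ do not depend on $t$, it preserves the deformation equations.
\end{theorem}

\begin{proof}
The shift $J_a\to J_a+f$ is an automorphism of $\cW_r$, so $\cE_n'$ comes from a linear form on $\cW_r$. Away from the finite poles of $f$, multiplication by $G$ and by $u$ identifies the filtered modules, as for polynomial twists.

Let $c$ be a finite pole of $f$. Let (O) denote conditions (T1) and (T2) on all the branches over $c$, but with $e_m=z^m$ on the regular branch. They make sense for meromorphic coefficients, and are visibly preserved by $G$ and $u$. We claim that, for a clean curve, (O) is equivalent to (T) over $c$ together with the absence of a pole at $x=c$.

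The change of basis only matters on the regular branch, for (T2), and for $m\in\Z$. If $v>0$, then $\chi(-1)=0$. So cleanness gives $v=-\mu\le0$. In the basis $z^m$ the polynomial $\chi$ is replaced by $m(m-1)\cdots(m-\mu+1)\chi(m)$. It follows that $E$ maps $z^m\C[[z]]$ onto $\C[[z]]$ for $0\le m\le\mu$. Given (T1), the content of (T2) in this basis is thus that $\cE_{n+1}$ preserves $\C[[z]]$, that is, has no pole at $c$. In the original basis (T2) is empty for $m\in\Z$, by cleanness. This proves the claim, and the first statement.

For the second, $\dot p/p$ is unchanged. A branch over $c$ whose polar part is independent of $t$ has $\dot\psi_m\in M^m$, and contributes $0$ to (\ref{eqdeform}). This covers the regular branches of both curves and their images. All the other branches are matched by $G$.
\end{proof}

On operators, Katz's middle convolution \cite{Katz,Osh} is $E\mapsto\cF^{-1}\big(x^{l+\nu}\,\cF(E)\,x^{-\nu}\big)$, for a suitable integer $l$. Theorems \ref{thmain} and \ref{thtwist} give at once:

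\begin{corollary}
Suppose that neither $E$ nor its middle convolution has an integer exponent on the regular branch over $\infty$. Then their spaces of conformal blocks are isomorphic, compatibly with $Z$ and with the deformation equations.
\end{corollary}

For instance, a generic middle convolution turns Heun's equation into an equation of order three. It identifies the Virasoro four-point blocks with the $\cW_3$ blocks of one generic and three semi-degenerate fields.

\section{Application: Matrix models}\label{secMM}

\subsection{The integrals}

Let $\beta>0$, $\beta\ne1$, and $k=\beta/(\beta-1)$. Let $V=\sum_{l=1}^{d+1}t_lx^l/l$ with $d\geq1$, and let $T$ be a small neighborhood of a generic point in the space of the $t_l$. Consider the weight
\[
w(\lambda)=\prod_{1\le a<b\le N}(\lambda_a-\lambda_b)^{2\beta}\ \prod_{a=1}^Ne^{-(\beta-1)V(\lambda_a)} .
\]
Through each of the $d$ critical points $\xi_\alpha$ of $V$ passes a steepest descent contour, and these contours are disjoint. For $N_1+\dots+N_d=N$, let $Z_{N_1,\dots,N_d}$ be the integral of $w$ with $N_\alpha$ ordered eigenvalues on the $\alpha$-th contour. These are the partition functions with fixed filling fractions. Their quantum curve is
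\[
E_t=y^2-\frac{V'^2}4+\frac{V''}2+kN\,t_{d+1}\,x^{d-1}=(y+j^0)(y-j^0),
\]
where $j^0=\omega^0-V'/2$ and $\omega^0=kN/x+O(x^{-2})$ is a formal series. The family is admissible. We take $\sigma=\Res_\infty\dot V\omega^0\,dx$.

\subsection{An invariant normalization}

The curve $E_t$ is asymptotic to the line $\ell=y+V'(x)/2$. For an automorphism $\phi$, let $\ell^\phi_i\in\cH_{N+1}$ be the image of $D_i+V'(x_i)/2$. It is the equation of the line $\phi(\ell)$, evaluated at $(x_i,D_i)$. For example $\ell_i^\cF=x_i+V'(-D_i)/2$.

\begin{definition}
A solution of the loop equations of $\phi(E_t)$ has size $N$ if
\[
\cE_{N+1}\ \in\ \sum_{i=1}^{N+1}\cH_{N+1}\,\ell_i^\phi\,\mathbf e .
\]
\end{definition}

In words, the correlator of $N+1$ points vanishes when all of them lie on the line. Let $\Delta(x)=\prod_{i<i'}(x_i-x_{i'})$. The $D_i$ annihilate $\Delta^k$, and $\cH_n\mathbf e=\C[x_1,\dots,x_n]\mathbf e\oplus\sum_i\cH_nD_i\mathbf e$. So for $\phi=1$ the condition reads
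\begin{equation}\label{eqsize}
\cE_{N+1}\Big(\Delta(x)^k\prod_ie^{-V(x_i)/2}\Big)=0 .
\end{equation}

\begin{theorem}\label{thMM}
For every automorphism $\phi$, the solutions of size $N$ of the loop and deformation equations of $\phi(E_t)$ form a vector space of dimension $\binom{N+d-1}{N}$. Their partition functions are exactly the linear combinations of the $Z_{N_1,\dots,N_d}$.
\end{theorem}

\begin{proof}
The bijection of theorem \ref{thmain} preserves the size and $Z$, so we may take $\phi=1$.

Appendix \ref{appMM} shows that each $Z_{N_1,\dots,N_d}$ is the partition function of a solution of size $N$. Replace $V$ by $\Lambda V$ and let $\Lambda\to+\infty$. By Laplace's method, $Z_{N_1,\dots,N_d}$ is equivalent to a nonzero constant times a power of $\Lambda$ times
\begin{equation}\label{eqexp}
\exp\Big(-\Lambda(\beta-1)\sum_\alpha N_\alpha V(\xi_\alpha)\Big).
\end{equation}
For generic $V$ these exponentials have distinct rates. So the $\binom{N+d-1}N$ integrals are linearly independent. It remains to bound the dimension from above.

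Fix $t$, and suppose that $\cE_n=0$. By (\ref{eqschr}), the coefficient of $y$ in $\cE_{n+1}$ tends to $0$ as $x\to\infty$. Since the symbol of $\cE_{n+1}$ is a symmetric polynomial, $\cE_{n+1}$ has order $0$. Thus:

\smallskip\noindent
$(*)$ \ if $\cE_n=0$, then $\cE_{n+1}$ is a symmetric polynomial of degree at most $d-2$ in each $x_i$.
\smallskip

The operator $\cE_N$ determines the previous ones, as its successive leading coefficients. By $(*)$, at a given point $t^0$ it lies in a space of dimension at most
\[
\sum_{n=0}^N\dim{\rm Sym}^n\C^{d-1}=\binom{N+d-1}{N}.
\]
We show that a solution of size $N$ with $\cE_N(t^0)=0$ is zero.

Restrict it to a line through $t^0$, and suppose that $\cE_N$ vanishes there to a finite order $\mu\ge1$. If $\cE_{N+1}$ vanished to a lower order, its leading Taylor coefficient would be a nonzero polynomial by $(*)$, contradicting (\ref{eqsize}). So $\cE_{N+1}$ vanishes to order at least $\mu$. By (\ref{eqdeform}) so does $\dot\cE_N$, which is absurd. Hence $\cE_N$ vanishes identically.

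Finally, suppose that $\cE_n$ vanishes identically. By $(*)$, (\ref{eqdeform}) and formula (\ref{eqpsistar}) of the appendix,
\[
\Res_\infty\ \cE_{n+1}\,\frac{\dot V\,dx}{\eta_1-\eta_2}=0,\qquad\hbox{where }\ \eta_1-\eta_2\sim V'.
\]
Taking $\dot V=x,\dots,x^{d-1}$ gives $\cE_{n+1}=0$. By induction the solution is zero.
\end{proof}

\begin{corollary}
The loop equations of $E_t$ and of $\phi(E_t)$, normalized by the size, have the same partition functions. The filling fractions are read in both cases from the exponential (\ref{eqexp}). In particular the coefficients $F_g$ of any asymptotic expansion of $\ln Z$ are invariant under $\phi$.
\end{corollary}

\section{Conclusion}

The loop equations of a quantum curve, together with their deformation equations, do not depend on the choice of polynomial canonical coordinates. This holds for all orders and singularities, and without any expansion. For $\beta$-ensembles the normalization is invariant as well, which answers the question of \cite{CEM} for their free energies.

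Two points are not settled here. First, for a curve which is not the image of a matrix model curve, we have not defined filling fractions. Theorem \ref{thmain} then matches all solutions and their $F_g$, but does not say which $\mathcal A$-cycles correspond to which. Second, we have not computed the size of the space of solutions for every curve. We expect it to be dual to the polynomials in the accessory parameters when the curve is irreducible and generic of its type. The results above reduce that question to one curve in each orbit.

\appendix

\section{Appendix: Proof of theorem \ref{thwave}}\label{appwave}

First let $\kappa=\mu(\mu+1)$, with $\mu$ a positive integer. Call a function $Q(\xi)e^{x\cdot\xi}$, with $Q$ polynomial in $\xi$, quasi-invariant if its normal derivatives of orders $1,3,\dots,2\mu-1$ vanish on each hyperplane $\xi_i=\xi_{i'}$. The Baker--Akhiezer function $\Psi_n=R_n(x,\xi)e^{x\cdot\xi}$ has the following properties \cite{CV,CFV}.

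\begin{itemize}
\item[(a)] $\Delta(x)^\mu\Delta(\xi)^\mu R_n$ is a polynomial. The function $\Delta(\xi)^\mu\Psi_n$ is quasi-invariant, and the part of highest degree in $\xi$ of its prefactor is $\Delta(\xi)^\mu$.
\item[(b)] If $Q\,e^{x\cdot\xi}$ is quasi-invariant, the part of highest degree of $Q$ is divisible by $\Delta(\xi)^\mu$.
\item[(c)] $\Psi_n(x,\xi)=\Psi_n(\xi,x)$, and $\big(\sum_iD_i^l\big)\Psi_n=\big(\sum_i\xi_i^l\big)\Psi_n$.
\end{itemize}

{\bf Construction.}
Expand at $\xi_0=\infty$:
\[
\Psi_{n+1}=e^{x_0\xi_0}\sum_l\xi_0^{-l}\,\varphi_l .
\]
Write $\xi'=(\xi_1,\dots,\xi_n)$. Since $\prod_{i\ge1}(\xi_0-\xi_i)^\mu$ is symmetric in $\xi'$, each $\Delta(\xi')^\mu\varphi_l$ is quasi-invariant in $\xi'$. By (a), its prefactor has degree at most $\deg\Delta(\xi')^\mu+l$. By (b), we can lower this degree by subtracting $K\,\Delta(\xi')^\mu\Psi_n$ for a suitable $K\in\cR$. By induction, $\varphi_l=K_l\Psi_n$ with $K_l\in\cR$. Moreover $K_l=0$ for $l<0$, and $K_0=1$.

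Thus $R_{n+1}\to R_n$ as $\xi_0\to\infty$. By (c) the same holds as $x_0\to\infty$, so $K_l$ vanishes at $x=\infty$ for $l\ge1$. We have obtained
\[
\Psi_{n+1}=\cJ\,\Psi',\qquad\Psi'=e^{x_0\xi_0}\Psi_n .
\]

{\bf Conjugation.}
Let $B$ be $\cF$ followed by the formal transpose. It is the anti-automorphism which exchanges $\pi_l$ and $\sum_iD_i^l$. By (c) and (ii), $P_x\Psi_n=(BP)_\xi\Psi_n$ for all $P\in\cS_n$. Transposition commutes with expansion at infinity, so $P^\flat=(B\otimes B)[BP]_\infty$. Operators in $\xi$ commute with $\cJ$. Hence, for $P\in\cS_{n+1}$,
\[
P\cJ\,\Psi'=(BP)_\xi\,\Psi_{n+1}=\cJ\,(BP)_\xi\,\Psi'=\cJ P^\flat\,\Psi' .
\]
An element of $\cR((y^{-1}))$ which annihilates $\Psi'$ is zero. Therefore $P\cJ=\cJ P^\flat$.

{\bf Arbitrary $\kappa$.}
We have $H_{n+1}^\flat=y^2+H_n$. For $P=H_{n+1}$ the identity just proved reads
\[
2\,\partial_xK_{l+1}=-\partial_x^2K_l-[H_n,K_l]+2\kappa\sum_{i=1}^n\frac{1}{(x-x_i)^2}\,K_l .
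\]
For $l=0$ this gives the stated $K_1$. Assume that $K_l$ is polynomial in $\kappa$. Then so is the right hand side, which vanishes at $x=\infty$. Its residues at $x=x_i$ vanish for infinitely many $\kappa$, hence identically. It therefore has a unique primitive in $\cR[\kappa]$ vanishing at infinity, and this primitive is $2K_{l+1}$. So $\cJ$ is defined for all $\kappa$, with polynomial coefficients.

When $P$ is one of the generators (ii), the coefficients of $P$ and $P^\flat$ are also polynomial in $\kappa$. So $P\cJ=\cJ P^\flat$ holds for all $\kappa$ on the generators, and then on $\cS_{n+1}$. $\square$

\section{Appendix: Proof of lemma \ref{lemphase}}\label{appphase}

On the regular branch over a finite $c$, take $\Phi e_m=e^{-cx}x^{-m-1}$. The branches over $\infty$ with $q$ proportional to $x$ are treated by inverting this formula and changing signs.

For the other branches we use the operator root, as in \cite{GS}. Let $\tilde c\in\mathbb P^1$ be the limit of $dq/dx$ as $z\to0$. Put $Y=y$ and $\epsilon=-1$ if $\tilde c=\infty$. Otherwise put $Y=y-\tilde c$ and $\epsilon=1$. Then $Ye_m=\gamma\,e_{m+\epsilon s}+\dots$, with $s>0$ and a constant $\gamma\ne0$. By induction on $i$, for integers $u\geq0$,
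\[
Y^ue_m=\gamma^u\sum_{i\ge0}Q_i(u,m)\,e_{m+\epsilon su+i},
\]
with polynomials $Q_i$ and $Q_0=1$. This formula defines $Y^u$ for all $u\in\frac1s\Z$. The relations $Y^uY^{u'}=Y^{u+u'}$ and $[Y^u,x]=uY^{u-1}$ persist, by polynomiality.

The operator $\tilde z=Y^{\epsilon/s}$ raises the index by one. Hence $M_\nu=\C((\tilde z))\,e_\nu$, and $-x$ acts on this line as $d/dY+g(\tilde z)$. Write
\[
g\,dY=d\tilde q+\tilde\nu\,\frac{d\tilde z}{\tilde z}+d\ln U,
\]
where $\tilde q$ is a polar part and $U$ is a power series with $U(0)=1$. The leading term of $x$ shows that $\tilde q\ne0$. We define $\Phi$ as the $\C((\tilde z))$-linear map sending $e_\nu$ to $U\tilde z^{\tilde\nu}e^{\tilde q}$. It intertwines $P$ with $\cF(P)$, respects the filtrations, and has the stated holomorphy.

The coefficients of $g$ are polynomial in $\nu$. Changing $\nu$ to $\nu+1$ multiplies $e_\nu$ by $\tilde z$ times a unit. So $\tilde q$ is independent of $\nu$, and $\tilde\nu=\nu+\theta$. That $2\theta\in\Z$ is part of the explicit formula of \cite{Sab}.

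A continuous $A$-linear endomorphism of $M_\nu$ is an endomorphism of an irreducible formal connection, hence a scalar. For the regular finite branches this follows through $\Phi$. Consequently the conjugates of $\tilde q$ are distinct, and $\tilde\fb=(\tilde c,s,\tilde q)$ is a branch. In a family $\theta$ is constant, so $\Phi^{-1}\partial_t\Phi-\partial_t$ is such an endomorphism, hence a scalar. The same construction for $\cF^{-1}$ gives the inverse of $\fb\mapsto\tilde\fb$. $\square$

\section{Appendix: The matrix integrals solve the equations}\label{appMM}

Put $V_1=-V_2=V/2$, $j_2^0=-j_1^0=j^0$, and
\[
\omega(x)=k\sum_{a=1}^N\frac1{x-\lambda_a},\qquad j_2=-j_1=\omega-\frac{V'}2 .
\]
For $x_i$ near a base point lying off the contours, define
\[
\cE_n=\int I_n\,d\lambda,\qquad I_n=w(\lambda)\,\cQ_n[j_1]\,\cQ_n[j_2].
\]
These are the correlators of a linear form on $\cW_2$, and $\cE_0=Z_{N_1,\dots,N_d}$. With the fields (\ref{eqJ}), we have $I_{n+1}=(y-J_1(x))(y-J_2(x))\,I_n$.

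\medskip
{\bf Polynomiality.}
Near $x=\lambda_a$, write $J_2-J_1=2k/(x-\lambda_a)+L(x)$ with $L$ regular. The identities $\kappa\beta=k^2$ and $\kappa(\beta-1)=k$ give $\kappa\,\partial_{\lambda_a}I_n=k\,L(\lambda_a)\,I_n$. Hence the polar part of $I_{n+1}$ at $x=\lambda_a$ is
\[
-\frac{\kappa\,I_n}{(x-\lambda_a)^2}-\frac{k\,L(\lambda_a)\,I_n}{x-\lambda_a}
=-\kappa\,\partial_{\lambda_a}\frac{I_n}{x-\lambda_a}.
\]
It integrates to zero, since $w$ vanishes when two eigenvalues meet. What remains is rational in $x$, of bounded degree, with poles of bounded order at the $x_i$ only. By symmetry in the points, (P) holds. The total derivatives do not contribute to the expansion at $x=\infty$ either, so we may expand under the integral. Since $\delta_a:=J_a-j_a^0=O(x^{-2})$, we obtain (\ref{eqschr}).

\medskip
{\bf Deformations.}
Let $\psi_a$ be the formal solution of $E$ on the branch $q=V_a$, and $\eta_a=\psi_a'/\psi_a=j_a^0+O(1/x)$. Let $a'$ be the other index. The operator $E$ is self-adjoint and $\psi_1\psi_2(\eta_1-\eta_2)$ is constant. Comparing with (\ref{eqdual}), we get, for any Laurent series $u$,
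\begin{equation}\label{eqpsistar}
\psi_a^*(u\,\psi_a)=\Res_\infty\frac{u\,dx}{\eta_a-\eta_{a'}}.
\end{equation}
Let $X=(y-J_1)(y-J_2)$, so that $X-E=-\delta_1(y-j_2^0)-(y-J_1)\delta_2$. As $\dot\psi_a=(\dot V_a+O(1))\psi_a$, we find
\[
(X-E)\dot\psi_a=\big(-\dot V_a\,\delta_a\,(\eta_a-\eta_{a'})+O(x^{d-2})\big)\psi_a .
\]
The error term has no residue in (\ref{eqpsistar}). Therefore
\[
\sum_\fb\tau_\fb(X)+\sigma=-\sum_{a=1,2}\Res_\infty\dot V_a\,J_a\,dx .
\]
On the right, the terms $j_a$ give $-k\sum_a\dot V(\lambda_a)=\kappa\,\dot w/w$. The terms $\kappa\nabla_a$ give $\kappa$ times the derivative with respect to $j_a$ in the direction $\dot V_a'$. So the right hand side acts on $I_n$ as $\kappa\,\partial_t$. Integrating over $\lambda$ gives (\ref{eqdeform}).

\medskip
{\bf Size.}
Let $C=\prod_{i=1}^{N+1}\prod_{a=1}^N(x_i-\lambda_a)^{-k}$. To prove (\ref{eqsize}), it suffices that $\cQ_{N+1}[j_2]$ annihilate the function appearing there. By (iv), this means $T_{N+1}\cdots T_1\,C=0$, where
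\[
T_i=\Delta^{-k}D_i\,\Delta^k=y_i+k\sum_{i'\ne i}\frac{1-s_{ii'}}{x_i-x_{i'}}.
\]
By induction on $l$,
\[
T_l\cdots T_1\,C=(-k)^l\,C\sum_{a_1,\dots,a_l\ {\rm distinct}}\ \prod_{i=1}^l\frac1{x_i-\lambda_{a_i}} .
\]
Indeed, $y_{l+1}$ brings down $-k\sum_a(x_{l+1}-\lambda_a)^{-1}$, and the exchange with $i\le l$ cancels the term $a=a_i$. For $l=N+1$ the sum is empty. $\square$

\end{document}
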